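\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{main}{Theorem}[section]
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\op}{\oplus}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title{Joint torsion by formal deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A13; Secondary 15A15, 18G35}
\keywords{Joint torsion, Koszul homology, Lefschetz number, formal deformation}

\begin{abstract}
We give a short proof of Kaad's theorem that the joint torsion of a commuting
tuple has the cocycle, symmetry, triviality and multiplicativity properties.
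Adding a formal variable $s$ to one of the operators makes the Koszul complex
acyclic over the field of Laurent series. We show that the joint torsion is the
value at $s=0$ of the resulting multiplicative Lefschetz number, and the
algebraic properties then follow from those of ordinary determinants. The
argument is self-contained and works over any field. We also give a short,
independent proof of Kaad's comparison theorem for vertical and horizontal
torsion isomorphisms, by joining the two differentials in a pencil.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Carey and Pincus attached an invertible scalar, the joint torsion, to every pair
of commuting Fredholm operators \cite{CP99}. For Toeplitz operators with
holomorphic symbols it is a product of tame symbols. When the Koszul complex of
the pair is acyclic, it is a quotient of determinants on kernels and cokernels,
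known as a multiplicative Lefschetz number \cite{CP86}.

Kaad extended the construction to tuples \cite{Kaad}. Let $A=(A_1,\ldots,A_n)$ be
commuting linear operators on a vector space $E$ over a field $\ff$. The tuple is
called \emph{Fredholm} if its Koszul homology $H(A)=H_+(A)\op H_-(A)$ has finite
dimension. Write $k(A)$ for the tuple with $A_k$ deleted. If $k(A)$ is Fredholm,
the six term exact sequence relating $H(k(A))$ to $H(A)$ determines an isomorphism
$\Theta_k(A):\det H_+(A)\to\det H_-(A)$. The \emph{joint torsion transition
number}
\[
\tau_{i,j}(A)=\Theta_j(A)^{-1}\circ\Theta_i(A)\in\ff^*
\]
is defined whenever $i(A)$ and $j(A)$ are Fredholm. The main results of
\cite{Kaad} are collected in the following statement.

\begin{main}[Kaad]\label{t:main}
The joint torsion transition numbers have the following properties.
\begin{enumerate}
\item \emph{Cocycle property.} If $i(A)$, $j(A)$ and $k(A)$ are Fredholm, then
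$\tau_{i,j}(A)=\tau_{j,i}(A)^{-1}$ and
$\tau_{i,j}(A)\,\tau_{j,k}(A)=\tau_{i,k}(A)$.
\item \emph{Symmetry.} If $\tau_{i,j}(A)$ is defined and $\rho$ is a permutation,
then
\[
\tau_{i,j}(A)=\tau_{\rho^{-1}(i),\rho^{-1}(j)}(A_{\rho(1)},\ldots,A_{\rho(n)}).
\]
\item \emph{Triviality.} Let $(ij)(A)$ be the tuple with both $A_i$ and $A_j$
deleted. If it is Fredholm, then $\tau_{i,j}(A)=1$.
\item \emph{Multiplicativity.} Let $B=(A_1,\ldots,B_m,\ldots,A_n)$ be a commuting
tuple which agrees with $A$ outside position $m$, and put
$A\cdot B=(A_1,\ldots,A_mB_m,\ldots,A_n)$. The operators $A_m$ and $B_m$ need not
commute. If $\tau_{i,j}$ is defined for two of $A$, $B$ and $A\cdot B$, then it is
defined for all three, and
\[
\tau_{i,j}(A\cdot B)=\tau_{i,j}(A)\,\tau_{i,j}(B).
\]
\end{enumerate}
\end{main}

The substance lies in (3) and (4). In \cite{Kaad} they are deduced from a
comparison theorem for the torsions of the rows and columns of a $3\times3$
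diagram of complexes. One has to construct three such diagrams, together with
their homotopies, and to determine the signs attached to each. Lefschetz numbers,
on the other hand, have both properties for elementary reasons. This suggests a
question:

\smallskip
\emph{Can every joint torsion be computed from a Lefschetz number?}
\smallskip

It can, after a change of field. Let $s$ be a formal variable and consider the
tuple
\[
A^s=(A_1,\ldots,A_i+s,\ldots,A_n)
\]
on the space $E((s))$ of Laurent series, a vector space over $\kk=\ff((s))$. For an
even automorphism $f$ of a finite dimensional $\zz_2$-graded space $V$, put
$\sdet(f\,|\,V)=\det(f_+)/\det(f_-)$.

\begin{main}\label{t:limit}
Let $i\neq j$, and suppose that $i(A)$ and $j(A)$ are Fredholm. For $k=i,j$ the
tuple $k(A^s)$ is Fredholm over $\kk$, and $A^s_k$ is invertible on its Koszul
homology. Put
\[
L_k(A^s)=\sdet\big(A^s_k\,\big|\,H(k(A^s))\big)\in\kk^*.
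\]
Then $L_i(A^s)/L_j(A^s)$ is an invertible power series, and
\[
\tau_{i,j}(A)=\frac{L_i(A^s)}{L_j(A^s)}\bigg|_{s=0}.
\]
\end{main}

Here is the idea of the proof. Over $\ff[[s]]$ the Koszul complex of $A^s$ is the
sum of a contractible complex and a finite free complex $M$ which reduces to
$H(A)$. Multiplying the torsion of $M$ by $L_k(A^s)$ and setting $s=0$ gives
$\Theta_k(A)$, up to the sign $(-1)^{\dim H_+(A)}$. Neither $M$ nor this sign
depends on $k$, so both cancel from the quotient. Each part of
Theorem~\ref{t:main} then takes a few lines.

This route does not pass through the comparison theorem
\cite[Theorem 4.3.3]{Kaad}. That theorem has other uses, see for instance
\cite[Section 3]{Migler}, so in Section~\ref{s:comp} we give it a short proof as
well, in its full generality.

Let us indicate what is borrowed. The closest earlier work is that of Kaad and
Nest. For bounded operators on Hilbert space they prove that the joint torsion is
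analytic \cite{KN19}, by developing a theory of perturbation isomorphisms, and they
use this to compute it as a limit of Lefschetz numbers \cite{KN20}. The idea of
such a limit should be credited to them. Theorem~\ref{t:limit} is a formal
counterpart, which has a direct proof over any field and can therefore serve as the
source of the algebraic properties. The other established framework for these
properties is that of determinant functors \cite{KM,Breuning}, where the
counterpart of the comparison theorem is the associativity axiom. We neither use
nor verify that axiom. The splitting in Lemma~\ref{l:minimal} is a standard form of
homological perturbation theory, compare \cite{Crainic}, and singularities of
torsion in one-parameter families were studied by Farber \cite{Farber}. The sources
of Section~\ref{s:comp} are indicated there. All the facts about torsion that we
need are proved below.

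\section{Torsion isomorphisms}
The first two subsections set up the definitions, which are those of \cite{Kaad}.
The third computes the torsion of a finite dimensional mapping cone in two cases.

All complexes are $\zz_2$-graded. Subspaces and direct sums are graded, and chain
maps are even unless they are called odd. The shift $C[1]$ has the opposite grading
and the differential $-d$. A complex is \emph{Fredholm} if its homology has finite
dimension. We write $\det V$ for the top exterior power and identify
$\det(V\op V')$ with $\det V\ot\det V'$ by the wedge product.

We record one familiar property of determinants. Let $0\to C'\to C\to C''\to0$ be
an exact sequence of Fredholm complexes, and let $f$ be an endomorphism of this
sequence which is invertible on the three homologies. Then
\begin{equation}\label{e:hopf}
\sdet(f\,|\,H(C))=\sdet(f\,|\,H(C'))\cdot\sdet(f\,|\,H(C'')).
\end{equation}
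Indeed, at each term of the six term sequence, the determinant of $f$ is the
product of its determinants on the images of the incoming and outgoing arrows. The
alternating product of the six determinants is therefore $1$.

\subsection{The torsion isomorphism of an acyclic complex}
A \emph{splitting} of a complex $(Y,d)$ over a field is a decomposition
\[
Y=G\op W\op dW\qquad\text{with}\qquad G\op dW=\Ker d .
\]
We identify $G$ with $H(Y)$. The subcomplex $W\op dW$ is contractible.

\begin{lemma}\label{l:split}
Any two splittings are related by a unipotent chain automorphism which induces the
identity on homology.
\end{lemma}
\begin{proof}
Let $u$ fix the boundaries, map $G$ to $G'$ preserving homology classes, and map
$W$ to $W'$ preserving classes modulo cycles. Then $u-1$ sends $Y$ to cycles,
cycles to boundaries, and boundaries to zero. Hence $(u-1)^3=0$ and $du=d=ud$.
\end{proof}

Let $Z=W\op dW$ be a finite dimensional acyclic complex. It carries the odd
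involution $\sigma(w+dw')=dw+w'$.

\begin{definition}
The \emph{torsion isomorphism} of $Z$ is
\[
T(Z)=\det(\sigma):\det Z_+\to\det Z_-.
\]
We also denote it by $T(d)$.
\end{definition}

This is the map $\det(d_++d_-^\dagger)$ of \cite[Definition 2.1.2]{Kaad}. A
unipotent even automorphism acts trivially on $\det Z_\pm$, so $T(Z)$ does not
depend on $W$. It is natural under isomorphisms, it commutes with field extensions,
and $T(Z\op Z')=T(Z)\ot T(Z')$.

\subsection{The torsion isomorphism of a chain endomorphism}
For a chain map $f:C\to C$ we put
\[
\Cone(f)=C\op C[1],\qquad D(x,y)=(dx+fy,-dy).
\]
The letter $J$ will always denote the odd involution $(x,y)\mapsto(y,x)$ of the
direct sum of a graded module and its shift. For modules of finite rank, $\det J$
is the induced map from the determinant of the even part to that of the odd part.

Suppose that $C$ is Fredholm, and put $V=H(C)$ and $H=H(\Cone(f))$. The maps
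$\iota x=(x,0)$ and $p(x,y)=y$ give the exact sequence
\[
\begin{CD}
V_+ @>f>> V_+ @>\iota>> H_+\\
@ApAA @. @VVpV\\
H_- @<\iota<< V_- @<f<< V_-
\end{CD}
\]
Thus $H$ has finite dimension, and the space $(V[1]\op V)\op H$ is an acyclic
complex for the differential
\[
v(x,y,c)=(fy,\,pc,\,\iota x).
\]

\begin{definition}\label{d:theta}
The isomorphism $\Theta(f):\det H_+\to\det H_-$ is determined by
\[
T(v)=\det J\ot\Theta(f),
\]
where $J$ acts on $V[1]\op V$.
\end{definition}

The next lemma lets us discard contractible summands. It holds over any commutative
ring.

\begin{lemma}\label{l:reduce}
Let $N=\bar N\op Z$ be a direct sum of complexes with $Z$ contractible, and let
$\pi:N\to\bar N$ be the projection. For a chain map $f:N\to N$, put
$\bar f=\pi f|_{\bar N}$. There is an isomorphism of complexes
\[
\Cone(f)\to\Cone(\bar f\op1_Z)
\]
of the form $(x,y)\mapsto(x+\kappa y,y)$.
\end{lemma}
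\begin{proof}
The difference $f-(\bar f\op1_Z)$ is a sum of chain maps which factor through $Z$.
It is therefore of the form $d\kappa+\kappa d$, and this is exactly the condition
for the stated map to intertwine the differentials.
\end{proof}

\subsection{Finite dimensional cones}
We first treat an acyclic cone, and then the cone of an endomorphism of a complex
with zero differential.

\begin{lemma}\label{l:acyclic}
Let $N$ be a finite dimensional complex, and let $f:N\to N$ be a chain map which is
invertible on $H(N)$. Then
\[
\det J=\sdet(f\,|\,H(N))\cdot T(\Cone(f)).
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{l:reduce} to a splitting of $N$. The isomorphism there is
unipotent, so we may replace $f$ by $H(f)\op1$. Now $f$ is invertible on $N$, and
$\sdet(f\,|\,N)=\sdet(f\,|\,H(N))$. The choice $W=0\op N[1]$ gives
$\sigma(x,y)=(dx+fy,\,f^{-1}x-dy)$. Hence
\[
J\sigma=(f^{-1}\op f)(1+\nu),\qquad \nu(x,y)=(-f\,dy,\,f^{-1}dx).
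\]
Since $\nu^2=0$, the determinant of $J\sigma$ on $\Cone(f)_+=N_+\op N_-$ is
$\det(f_-)/\det(f_+)$.
\end{proof}

\begin{lemma}\label{l:zero}
Let $f$ be an even endomorphism of a finite dimensional complex $V$ with zero
differential. Let $\Cone(f)=Z\op G$, with $Z=W\op DW$, be any splitting. Then
\[
\det J=(-1)^{g}\,T(Z)\ot\Theta(f),\qquad g=\dim G_+=\dim G_-.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{l:split} the right hand side does not depend on the splitting. Write
$V=\Ker f\op P=fV\op Q$, and take
\[
W=0\op P,\qquad DW=fV\op0,\qquad G=Q\op\Ker f.
\]
The space on which $v$ acts is $\Cone(f)[1]\op G=Z[1]\op G[1]\op G$. On $Z[1]$ the
map $v$ is $D$. It sends the copy of $Q$ in $G[1]$ identically to the one in $G$,
and the copy of $\Ker f$ in $G$ identically to the one in $G[1]$. It vanishes on
the other two copies. The involution defining $T(v)$ can thus be taken to be the
involution $\sigma$ of $Z$ together with the interchange of $G[1]$ and $G$. For
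nonzero $z\in\det Z_+$ and $c_\pm\in\det G_\pm$ we obtain
\[
T(v)\big(T(Z)z\ot c_-\ot c_+\big)=(-1)^{g^2}\,z\ot c_+\ot c_-.
\]
Choose $c_-=\Theta(f)c_+$. Definition~\ref{d:theta} then says that $J$ sends
$T(Z)z\ot\Theta(f)c_+$ to $(-1)^g\,z\ot c_+$. As $J^2=1$, this is the assertion.
\end{proof}

\section{Joint torsion and Lefschetz numbers}
In the first subsection we recover $\Theta(f)$ from a deformation whose cone is
generically acyclic. In the second we apply this twice to the Koszul complex and
obtain Theorem~\ref{t:limit}. The third contains an example.

\subsection{Formal deformations}
Put $R=\ff[[s]]$ and $\kk=\ff((s))$. For an $R$-module $N$, write $N_0=N/sN$ and
$N_\kk=N\ot_R\kk$. An $R$-linear map $U[[s]]\to U'[[s]]$ is a power series with
coefficients in $\operatorname{Hom}_\ff(U,U')$. It is invertible as soon as its
reduction modulo $s$ is invertible.

A \emph{deformation} of a complex $(C,d)$ over $\ff$ is the module $N=C[[s]]$ with
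an $R$-linear differential $d_s$ which reduces to $d$.

\begin{lemma}\label{l:minimal}
A deformation $N$ of a Fredholm complex $C$ is a direct sum of complexes $M\op Z$,
where $Z$ is contractible, $M$ is free of finite rank, and $M_0$ has zero
differential.
\end{lemma}
\begin{proof}
Choose a splitting $C=G\op W\op dW$. The map
\[
(G\op W\op W[1])[[s]]\to N,\qquad (c,w,w')\mapsto c+w+d_sw'
\]
is invertible, because it is so modulo $s$. Let $Z=W[[s]]\op d_sW[[s]]$, and define
$\kappa:N\to Z$ by $\kappa(c+w+d_sw')=w'$. The chain map $e=d_s\kappa+\kappa d_s$
takes values in $Z$ and is the identity on $Z$. So $Z$ is contractible and
$N=M\op Z$ with $M=\Ker e$. Finally $M\cong N/Z\cong G[[s]]$, and $M_0=G$ because
the reduction of $e$ vanishes on $G$.
\end{proof}

We call such an $M$ a \emph{minimal summand} of $N$, and identify $M_0$ with
$H(C)$. The lemma shows in particular that $N_\kk$ is Fredholm over $\kk$.

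Now let $N$ be a deformation of a Fredholm complex $C$, and let $f_s:N\to N$ be an
$R$-linear chain map with reduction $f$. Then $Y=\Cone(f_s)$ is a deformation of
the Fredholm complex $\Cone(f)$. Suppose that $Y_\kk$ is acyclic, or equivalently
that $f_s$ is invertible on $H(N_\kk)$. Put
\[
L=\sdet(f_s\,|\,H(N_\kk)),\qquad g=\dim H_+(\Cone(f)).
\]

\begin{theorem}\label{t:special}
For every minimal summand $M$ of $Y$, the map $L\cdot T(M_\kk)$ restricts to an
isomorphism of $R$-modules $\det M_+\to\det M_-$. Its reduction modulo $s$ is
$(-1)^g\Theta(f)$.
\end{theorem}
\begin{proof}
Let $\bar N$ be a minimal summand of $N$. In the notation of Lemma~\ref{l:reduce},
put $\bar Y=\Cone(\bar f_s)$. This complex is free of finite rank, and $\bar Y_0$
is the cone of the map $H(f)$ on $V=H(C)$. Lemma~\ref{l:reduce} supplies a chain
map
\[
\Phi:Y\to\bar Y,\qquad \Phi(x,y)=(\pi x+\pi\kappa y,\,\pi y).
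\]
It satisfies $\Phi\iota=\iota\pi$ and $p\Phi=\pi p$. Modulo $s$ it therefore
induces a map between the six term sequences of $f$ and $H(f)$ which is the
identity on both copies of $V$. By the five lemma it identifies $H(Y_0)$ with
$H(\bar Y_0)$, and hence $\Theta(f)$ with $\Theta(H(f))$.

It follows that $\Phi$ embeds $M_0=H(Y_0)$ as the summand $G$ of a splitting
$\bar Y_0=W_0\op DW_0\op G$. Lift a homogeneous basis of $W_0$ to $\bar Y$, and let
$W$ be the $R$-span of the lifts. The map
\[
W\op W[1]\op M\to\bar Y,\qquad (w,w',m)\mapsto w+Dw'+\Phi m
\]
is invertible, because it is so modulo $s$. We may thus write $\bar Y=Z\op M$ as
complexes, with $Z=W\op DW$. The involution $\sigma$ of $Z$ is defined over $R$, so
$T(Z_\kk)$ comes from an isomorphism over $R$ with reduction $T(Z_0)$.

The map $\bar f_s$ acts on $H(\bar N_\kk)=H(N_\kk)$ as $f_s$ does. Applying
Lemma~\ref{l:acyclic} to $\bar Y_\kk$ and Lemma~\ref{l:zero} to $\bar Y_0$ gives
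\begin{align*}
\det J&=T(Z_\kk)\ot\big(L\cdot T(M_\kk)\big) &&\text{over }\kk,\\
\det J&=T(Z_0)\ot(-1)^g\Theta(f) &&\text{over }\ff.
\end{align*}
In the first line $\det J$ and $T(Z_\kk)$ come from isomorphisms over $R$, so the
remaining factor does too. Reduce the first line modulo $s$ and compare it with the
second.
\end{proof}

\subsection{The joint torsion transition numbers}
The Koszul complex of $A$ is $K(A)=E\ot\Lambda(\ff^n)$, graded by parity, with
differential $\sum_k A_k\ot\varepsilon_k^*$. Here $\varepsilon_k^*$ is contraction
with the $k$-th dual basis vector. Regard $K(k(A))$ as the subcomplex in which the
basis vector $e_k$ does not occur. The map $(x,y)\mapsto x+e_k\wedge y$ is then an
isomorphism of complexes
\begin{equation}\label{e:koszul}
\Cone\big(A_k:K(k(A))\to K(k(A))\big)\cong K(A),
\end{equation}
under which $\iota$ is the inclusion and $p$ is $\varepsilon_k^*$.

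\begin{definition}\label{d:joint}
If $k(A)$ is Fredholm, let $\Theta_k(A):\det H_+(A)\to\det H_-(A)$ be the
isomorphism $\Theta(A_k)$ obtained from \eqref{e:koszul}. If $i(A)$ and $j(A)$ are
Fredholm, put $\tau_{i,j}(A)=\Theta_j(A)^{-1}\circ\Theta_i(A)\in\ff^*$.
\end{definition}

This agrees with \cite[Definition 3.3.2]{Kaad}, including the sign. There the same
torsion isomorphism $T(v)$ is used, with $V=H(k(A))$. The factors $\det V_\pm$ are
cancelled by the unsigned flip of tensor factors, and the resulting map $T_k(A)$ is
multiplied by $(-1)^{\mu_k}$, where $\mu_k=\dim V_+\cdot\dim V_-$. Since $\det J$
is $(-1)^{\mu_k}$ times the unsigned flip, we have
$\Theta_k(A)=(-1)^{\mu_k}T_k(A)$.

\begin{proof}[Proof of Theorem~\ref{t:limit}]
Let $Y$ be the Koszul complex of $A^s$ acting on $E[[s]]$. It is a deformation of
$K(A)$, and $Y_\kk=K(A^s)$. For $k=i,j$, formula \eqref{e:koszul} exhibits $Y$ as
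the cone of $A^s_k$ on a deformation of the Fredholm complex $K(k(A))$. In
particular $k(A^s)$ is Fredholm over $\kk$, by Lemma~\ref{l:minimal}.

The tuple $i(A^s)$ does not involve $s$, so its homology is
$H(i(A))((s))=H(i(A))\ot_\ff\kk$. On this space $A_i+s$ is invertible, because its
determinant is a monic polynomial in $s$. Hence $Y_\kk$ is acyclic, and so $A_j$ is
invertible on $H(j(A^s))$.

Fix one minimal summand $M$ of $Y$. By Theorem~\ref{t:special}, for both $k=i$ and
$k=j$, the map $L_k(A^s)\cdot T(M_\kk)$ is an isomorphism over $R$ with reduction
$(-1)^{\dim H_+(A)}\Theta_k(A)$. Dividing one by the other proves the theorem.
\end{proof}

\subsection{Example: powers of the shift}
Let $E=\ff[z]$ and $A=(z^a,cz^b)$, with $a,b\geq1$ and $c\in\ff^*$, and take $i=1$.
The homologies of $1(A^s)$ and $2(A^s)$ are even, and division with remainder
identifies them with $\kk[z]/(z^b)$ and $\kk[z]/(z^a+s)$. Therefore
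\[
L_1(A^s)=s^b,\qquad L_2(A^s)=c^a\big((-1)^as\big)^b,\qquad
\tau_{1,2}(A)=(-1)^{ab}c^{-a}.
\]
Both determinants vanish at $s=0$. Their quotient is the tame symbol of $z^a$ and
$cz^b$, with its usual sign.

\section{Algebraic properties}
We now prove Theorem~\ref{t:main}. Since $\tau_{i,i}=1$, we may assume that
$i\neq j$ when applying Theorem~\ref{t:limit}.

\subsection{The cocycle and symmetry properties}
Part (1) is immediate from Definition~\ref{d:joint}. For part (2), permuting the
basis of $\ff^n$ identifies the Koszul complexes of the reordered tuples with the
original ones, compatibly with the operators acting on them. The two determinants
in Theorem~\ref{t:limit} are thus unchanged. \qed

\subsection{Triviality}
Suppose that $(ij)(A)$ is Fredholm. By \eqref{e:koszul}, so are $i(A)$ and $j(A)$.
Let $C=K((ij)(A^s))$. Its homology is $H((ij)(A))\ot_\ff\kk$, on which $A_i+s$ is
invertible. So the cone $K(j(A^s))$ of $A_i+s$ is acyclic, and $L_j(A^s)=1$.
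Applying \eqref{e:hopf} to the action of $A_i+s$ on
\[
0\to C\to K(i(A^s))\to C[1]\to0
\]
gives
\[
L_i(A^s)=\sdet(A_i+s\,|\,H(C))\cdot\sdet(A_i+s\,|\,H(C)[1])=1.
\]
Hence $\tau_{i,j}(A)=1$ by Theorem~\ref{t:limit}. \qed

\subsection{Multiplicativity}
Any two chain endomorphisms $a,b$ of a complex $C$ give the standard exact sequence
of complexes
\begin{equation}\label{e:product}
0\to\Cone(b)\xrightarrow{\ \alpha\ }\Cone(ab)\op\Cone(1)
\xrightarrow{\ \beta\ }\Cone(a)\to0,
\end{equation}
where
\[
\alpha(x,y)=\big((ax,y),(x,by)\big),\qquad
\beta\big((x,y),(x',y')\big)=(x-ax',\,by-y').
\]
The complex $\Cone(1)$ is acyclic. Every chain endomorphism of $C$ which commutes
with $a$ and $b$ acts on \eqref{e:product}.

Let $k\in\{i,j\}$. If $k=m$, the tuples $k(A)$, $k(B)$ and $k(A\cdot B)$ coincide.
If $k\neq m$, take $C=K((km)(A))$, $a=A_m$ and $b=B_m$ in \eqref{e:product}. This
shows that if two of the three tuples are Fredholm, then so is the third. The first
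assertion of (4) follows.

By (1) we may interchange $i$ and $j$, so we can assume that $i\neq m$. Then
$(A\cdot B)^s=A^s\cdot B^s$. By Theorem~\ref{t:limit} it suffices to show that
\[
L_k(A^s\cdot B^s)=L_k(A^s)\,L_k(B^s)\qquad\text{for }k=i,j.
\]
If $k=m$, this is the product rule for the determinants of $A_m$ and $B_m$ on the
common space $H(m(A^s))$. If $k\neq m$, it is \eqref{e:hopf} for the action of
$A^s_k$ on \eqref{e:product}, with $C=K((km)(A^s))$, $a=A_m$ and $b=B_m$. This
completes the proof of Theorem~\ref{t:main}. \qed

\section{Comparison of vertical and horizontal torsion isomorphisms}\label{s:comp}
This section uses only the definition of $T$ for an acyclic complex. We join the
vertical and horizontal differentials in a pencil, and show that its torsion can
have zeros and poles only along the curve $\lambda^3+\mu^3=0$. A symmetry of order
three then determines the torsion.

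\subsection{The pencil of a bitriangle}
For odd maps write $[a,b]=ab+ba$. After taking direct sums, the definition of an
\emph{odd homotopy exact bitriangle} in \cite[Section 4.1]{Kaad} reads as follows.
We are given a direct sum of nine complexes $X=\bigoplus_{i,j\in\zz/3}X_{ij}$, and
odd maps $v,h,t,r,q$ of bidegrees $(1,0)$, $(0,1)$, $(-1,0)$, $(0,-1)$, $(1,1)$.
They satisfy
\[
[d,v]=[d,h]=0,\qquad [d,t]=v^2,\qquad [d,r]=h^2,\qquad [d,q]=[v,h].
\]
Moreover, the chain maps $[v,t]$ and $[h,r]$ induce the identity on $H(X)$, while
$[v,q]+[h,t]$ and $[h,q]+[v,r]$ induce zero.

For scalars $\lambda,\mu$ put
\[
w=\lambda v+\mu h,\qquad u=\lambda^2t+\lambda\mu q+\mu^2r.
\]
The conditions above combine into
\begin{equation}\label{e:pencil}
[d,w]=0,\qquad [d,u]=w^2,\qquad [w,u]=\lambda^3+\mu^3\ \text{ on }H(X).
\end{equation}
These relations resemble those of a matrix factorization \cite{Eisenbud}. The next
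proof is the argument of \cite[Lemma 2.3.3]{Kaad}, applied to the whole pencil.

\begin{lemma}\label{l:pencil}
If $\lambda^3+\mu^3\neq0$, then $(H(X),w)$ is an acyclic complex.
\end{lemma}
\begin{proof}
By \eqref{e:pencil}, $w$ acts on $H(X)$ with square zero. Suppose that $dx=0$ and
$wx=dy$, and put $z=ux+wy$. Then $dz=w^2x-w\,dy=0$, and
\[
wz=wux+[d,u]y=[w,u]x+d(uy).
\]
Thus $w[z]=(\lambda^3+\mu^3)[x]$.
\end{proof}

\subsection{The comparison theorem}
Suppose that $H(X)$ has finite dimension. By Lemma~\ref{l:pencil}, both $v$ and $h$
make it an acyclic complex.

\begin{theorem}[{\cite[Theorem 4.3.3]{Kaad}}]
The isomorphisms $T(v)$ and $T(h)$ from $\det H_+(X)$ to $\det H_-(X)$ are equal.
\end{theorem}
\begin{proof}
We may assume that $\ff$ is algebraically closed. Choose bases of the lines
$\det H_\pm(X)$, so that $F(\lambda,\mu)=T(w)$ becomes a nowhere vanishing function
on $U=\{\lambda^3+\mu^3\neq0\}\subseteq\ff^2$.

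The function $F$ is regular, for the usual reason (compare
\cite[Appendix A]{GKZ}). Choose a complement $W$ of $\Ker w$ in $H(X)$ at a given
point of $U$. The map
\[
\psi:W\op W[1]\to H(X),\qquad \psi(x,y)=x+wy
\]
is invertible at that point, and hence on a Zariski neighbourhood of it. On this
neighbourhood $T(w)=\det(\psi J\psi^{-1})$, which is regular.

Thus $F$ is a unit of the ring $\ff[\lambda,\mu][(\lambda^3+\mu^3)^{-1}]$, and
\[
F(\lambda,\mu)=c\prod_{\zeta^3=1}(\lambda+\zeta\mu)^{n_\zeta},
\qquad c\in\ff^*,\quad n_\zeta\in\zz,
\]
where the product runs over the distinct cube roots of unity.

Let $\omega^3=1$. The automorphism which multiplies $H(X_{ij})$ by $\omega^j$
conjugates $\lambda v+\mu h$ to $\lambda v+\omega\mu h$. So $F(\lambda,\omega\mu)$
is a constant multiple of $F(\lambda,\mu)$, and the exponents $n_\zeta$ are all
equal. In every characteristic the product of the distinct cube roots of unity is
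$1$. We conclude that
\[
T(v)=F(1,0)=c=F(0,1)=T(h).\qedhere
\]
\end{proof}

The complex $(H(X),v)$ is the direct sum of the six term sequences of the three
columns, and $(H(X),h)$ is the direct sum of those of the three rows. Since $T$ is
multiplicative on direct sums, the theorem also gives
\cite[Corollary 4.3.4]{Kaad}.

\end{document}
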